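\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sL}{\mathscr{L}_0^{\alpha}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}

\title[Exact rates for rooted edges]{Exact rates of Gaussian approximation for rooted edges in a random minimal directed spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60D05, Secondary: 05C80, 60G55}
\keywords{Spanning tree, minimal point, cumulant, Edgeworth expansion, total variation distance.}

\begin{document}

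\begin{abstract}
Consider the total $\alpha$-powered length of the rooted edges in the minimal directed spanning tree on a Poisson process of intensity $s$ in $[0,1]^d$, $d\ge3$. Bhattacharjee (2022) proved a central limit theorem for it with the rate $(\log s)^{-(d-2)/2}$, which was presumed to be optimal. We show that this rate is optimal for all $\alpha>0$ if and only if $d=3$. In each dimension $d\ge4$ there is a finite, non-empty set of exponents $\alpha$ at which the error is $\cO((\log s)^{-d/2})$, and for large $d$ this set is a single point. At every other exponent we find the exact asymptotics of the Kolmogorov, Wasserstein and total variation distances. We also prove Edgeworth expansions of all orders in total variation. All results hold for binomial input as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

The minimal directed spanning tree (MDST) of Bhatt and Roy \cite{BR04} describes a transmission or drainage network in which a source at the origin has to reach a set of random sites, and every link must increase all coordinates. Limit theorems for the length of the whole network, under this and other directional constraints, can be found in \cite{PW06,PW10,GTW26}.

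Our subject is the sum of the $\alpha$-th powers of the lengths of the rooted edges, those which start at the origin. Let the sites form a Poisson process of intensity $s$ in $[0,1]^d$. For $d=2$, Penrose and Wade \cite{PW04} found a limit of Dickman type. For $d\ge3$ and $\alpha=1$, Bai, Lee and Penrose \cite{BLP06} obtained a Gaussian limit with the rate $(\log s)^{-(d-2)/4}(\log\log s)^{(d+1)/2}$. The best result known to us is due to Bhattacharjee \cite[Theorem~1.2]{Bh22}. Using the region-stabilization bounds of \cite{BM22}, it gives the rate $(\log s)^{-(d-2)/2}$ in the Wasserstein and Kolmogorov distances for all $d\ge3$ and $\alpha>0$. This rate is called presumably optimal in \cite{Bh22}, because it is the reciprocal of the standard deviation. For an integer-valued statistic, such as the number of rooted edges, that order cannot be improved in the Kolmogorov distance. No such argument is available for lengths.

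We decide whether the rate is optimal. It is optimal for every $\alpha$ in dimension three. In each higher dimension it is optimal for all but finitely many $\alpha$, and there is always an exponent at which the convergence is faster by a full factor $\log s$.

\subsection{Notation}
Put $\R_+:=[0,\infty)$, $[k]:=\{1,\dots,k\}$, $m:=d-1$ and $L:=\log s$. For $x\in\R_+^d$, let $\|x\|$ be its Euclidean norm, $[0,x]:=\prod_l[0,x_l]$ and $|x|:=\prod_lx_l$. The volume of a set $A$ is $|A|$, and $\Pi_k$ is the set of partitions of $[k]$. We write $N$ for a standard Gaussian variable, $\phi$ for its density, and $H_k:=(-1)^k\phi^{(k)}/\phi$. The positive constants $c,c'$ may change between occurrences and depend only on $d$ and $\alpha$. Unless stated otherwise, asymptotic notation refers to $s\to\infty$ with all other parameters fixed.

\subsection{Model and main results}
A point $x$ \emph{dominates} $y\ne x$ if $y\in[0,x]$. Let $\sP_s$ be a Poisson process of intensity $s$ on $[0,1]^d$. The MDST joins each $x\in\sP_s$ to the nearest point of $\sP_s\cup\{0\}$ that it dominates. So the rooted edges end exactly at the \emph{minimal points}, which dominate no point of $\sP_s$. Denoting the set of these by $\sP_s^{min}$, we study
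\[
\sL:=\sum_{x\in\sP_s^{min}}\|x\|^\alpha,\qquad\alpha>0 .
\]
Let $\kappa_k$ be the $k$-th cumulant of $\sL$, and put
\[
\sigma^2:=\kappa_2,\qquad\lambda_k:=\kappa_k/\sigma^k,\qquad W:=(\sL-\kappa_1)/\sigma .
\]

\begin{theorem}\label{thm:cum}
For $d\ge3$, $\alpha>0$ and $k\in\N$,
\begin{equation}\label{eq:cum}
\kappa_k=\frac{d\,K_k(d,\alpha)}{k\alpha\,(d-2)!}\log^{d-2}s+\cO(\log^{d-3}s),
\end{equation}
where $K_k(d,\alpha)$ is the integral \eqref{eq:K}. We have $K_1=1$ and $K_2\ge1$. Moreover, the set $\mathcal E_d:=\{\alpha>0:K_3(d,\alpha)=0\}$ has the following properties.
\begin{enumerate}[(a)]
\item $K_3(3,\alpha)>1$ for all $\alpha>0$, so $\mathcal E_3$ is empty.
\item For every $d\ge4$, $K_3(d,\alpha)$ is negative for small $\alpha$ and positive for large $\alpha$, and $\mathcal E_d$ is finite and non-empty.
\item For all sufficiently large $d$, $\mathcal E_d$ consists of one point $\alpha_d$, and $\alpha_d\asymp27^{d/2}/\sqrt d$ as $d\to\infty$.
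\end{enumerate}
\end{theorem}

For $k=1,2$, formula \eqref{eq:cum} is \cite[Theorem~1.1]{Bh22}, where $dK_2$ is denoted by $w(d,\alpha)$.

The Kolmogorov, Wasserstein and total variation distances $d_K(W,N)$, $d_W(W,N)$ and $d_{TV}(W,N)$ are the suprema of $|\E h(W)-\E h(N)|$ over indicators of half-lines, $1$-Lipschitz functions and indicators of Borel sets, respectively. Our main result is the following.

\begin{theorem}\label{thm:rate}
Let $d\ge3$ and $\alpha>0$, and put $\eta_K:=1$, $\eta_W:=4e^{-1/2}$ and $\eta_{TV}:=1+4e^{-3/2}$. For $*\in\{K,W,TV\}$,
\[
d_*(W,N)=\frac{\eta_*\,|K_3(d,\alpha)|}{9}\sqrt{\frac{\alpha\,(d-2)!}{\pi d\,K_2(d,\alpha)^3}}\;(\log s)^{-(d-2)/2}+\cO\big((\log s)^{-\min\{d/2,\,d-2\}}\big).
\]
Consequently, all three distances are of exact order $(\log s)^{-(d-2)/2}$ if $\alpha\notin\mathcal E_d$, and they are $\cO((\log s)^{-d/2})$ if $\alpha\in\mathcal E_d$. The rate $(\log s)^{-(d-2)/2}$ is optimal for all $\alpha>0$ if and only if $d=3$.
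\end{theorem}

This will be deduced from an expansion of arbitrary order. For $r\in\N$ let
\[
\phi_r:=\phi\sum H_{3n_3+4n_4+\cdots}\prod_{k\ge3}\frac1{n_k!}\Big(\frac{\lambda_k}{k!}\Big)^{n_k},
\]
the sum running over integers $n_3,n_4,\ldots\ge0$ with $\sum_k(k-2)n_k\le r$. Thus $\phi_1=(1+\lambda_3H_3/6)\phi$. For a signed measure $\mu$ on $\R$, put $\|\mu\|_{\mathrm w}:=\int(1+|y|)\,|\mu|(\mathrm dy)$. We identify a density with its measure.

\begin{theorem}\label{thm:edge}
For $d\ge3$, $\alpha>0$ and $r\in\N$, the law $\P_W$ of $W$ satisfies
\[
\|\P_W-\phi_r\|_{\mathrm w}=\cO\big((\log s)^{-(r+1)(d-2)/2}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:bin}
Theorems~\ref{thm:cum}--\ref{thm:edge} remain true, with the same $K_k$, if $\sP_s$ is replaced by $s\in\N$ independent uniform points in $[0,1]^d$.
\end{theorem}

\noindent\underline{\emph{Remarks}}:
\begin{enumerate}[(a)]
\item The bound of \cite[Theorem~1.2]{Bh22} concerns $d_K$, $d_W$ and Poisson input. An extension to binomial input was suggested there, but not carried out.
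\item Some finer questions remain open. We do not locate the points of $\mathcal E_d$ for moderate $d\ge4$, nor prove that there is only one. In particular, for $\alpha=1$ we obtain optimality when $d=3$ and when $d$ is large, and otherwise we reduce it to the non-vanishing of the explicit integral $K_3(d,1)$. We also do not claim that $(\log s)^{-d/2}$ is the exact order on $\mathcal E_d$.
\end{enumerate}

The main work lies in finding the sign of $K_3$. Integrating out one coordinate turns $K_3$ into an integral of a rational function over triples of boxes. For $d=3$ we compute the inner integrals in terms of dilogarithms, and positivity comes down to $\pi^2<10$. For $d\ge4$, a correlation inequality for boxes shows that the negative part of the integrand prevails at $\alpha=0$.

The other ingredients adapt known ideas. Logarithmic coordinates are used as in \cite{BDHT05,Bh22}. Cumulants are bounded by splitting a configuration at a large gap, as in \cite{BY05}, and are then exploited in the manner of \cite{SS91}. High frequencies are treated by conditioning, as in \cite{GH83}, with shielded cells like those in \cite{AB93}. For total variation bounds for other geometric statistics, see \cite{CX20}.

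Section~\ref{sec:bounds} contains bounds for cumulants of all orders. Theorem~\ref{thm:cum} is proved in Section~\ref{sec:cum}, and the other three theorems in Section~\ref{sec:proofs}.

\section{Bounds for cumulants}\label{sec:bounds}

For $x^1,\dots,x^j\in(0,\infty)^d$ and $J\subseteq[j]$, define
\begin{gather*}
p_J:=\ind\{\text{the }x^i,\ i\in J,\text{ are pairwise incomparable}\}\exp\Big(-s\Big|\bigcup_{i\in J}[0,x^i]\Big|\Big),\\
u_j:=\sum_{\pi\in\Pi_j}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}p_J .
\end{gather*}
By the Mecke formula, the $p_J$ are the correlation functions of $\sP_s^{min}$ with respect to $s\diff x$. So the $u_j$ are its factorial cumulant densities. Put
\[
z^i:=(-\log x^i_l)_{l\in[d]},\quad w_i:=s|x^i|,\quad D:=\max_{i,i'}\|z^i-z^{i'}\|_1,\quad\Gamma_j:=w_1\cdots w_j\,u_j .
\]
Note that $\Gamma_j$ is a function of $w_1$ and the differences $z^i-z^1$ alone. The usual relation between cumulant and factorial cumulant measures \cite[Chapter~5]{DVJ03} reads
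\begin{equation}\label{eq:kappa}
\kappa_k=\sum_{\pi\in\Pi_k}\int_{(\R_+^d)^j}\prod_{i=1}^j\|x^i\|^{\alpha k_i}\,\Gamma_j\diff z^1\cdots\diff z^j ,
\end{equation}
where $j=|\pi|$ and $k_1,\dots,k_j$ are the block sizes of $\pi$.

\begin{lemma}\label{lem:decay}
For all $j\in\N$, we have $|\Gamma_j|\le(cj)^{cj}\exp\{-(|\log w_1|+D)/(4j)\}$.
\end{lemma}

\begin{proof}
Let $w:=\max_iw_i$. We first show that
\begin{equation}\label{eq:gap}
|\Gamma_j|\le(cj)^{cj}w^j(1+w)e^{-w}e^{-D/(2j)} .
\end{equation}
This is clear if $D=0$. Otherwise, the graph joining the $z^i$ at $\ell^1$-distance less than $D/j$ is disconnected. So there is a non-empty $S\subsetneq[j]$ with $\|z^i-z^{i'}\|_1\ge D/j$ for $i\in S$, $i'\notin S$. Let $\tilde p_J:=p_{J\cap S}\,p_{J\setminus S}$. If $p$ is replaced by $\tilde p$, then $u_j$ vanishes, as does any mixed cumulant of two independent families. Both $p_J$ and $\tilde p_J$ are at most $\exp(-\max_{i\in J}w_i)$, and their difference is at most this quantity times
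\[
\varepsilon:=\sum_{i\in S,\,i'\notin S}\Big(\ind\{x^i,x^{i'}\text{ are comparable}\}+s\big|[0,x^i]\cap[0,x^{i'}]\big|\Big).
\]
Telescoping each product gives $|u_j|\le(cj)^{cj}\varepsilon e^{-w}$. Now
\[
s\big|[0,x^i]\cap[0,x^{i'}]\big|=\sqrt{w_iw_{i'}}\,e^{-\|z^i-z^{i'}\|_1/2},
\]
and for comparable points $\min\{w_i,w_{i'}\}\le we^{-\|z^i-z^{i'}\|_1}$. This proves \eqref{eq:gap}. Finally, $w^j(1+w)e^{-w}\le(cj)^{cj}e^{-|\log w|/(4j)}$ and $|\log w|\ge|\log w_1|-D$.
\end{proof}

We shall need an elementary integral. Let $r\in\{1,2\}$ and $\beta,\theta>0$. Replacing the variable $z_d$ by $y=L-\sum_lz_l$ gives
\begin{equation}\label{eq:int}
\int_{\R_+^d}e^{-\beta(z_1+\dots+z_r)-\theta|L-\sum_lz_l|}\diff z\le\beta^{-r}\int_\R e^{-\theta|y|}(L+|y|)^{d-1-r}\diff y .
\end{equation}

\begin{lemma}\label{lem:bound}
For all $k\in\N$ and $L\ge1$, we have $|\kappa_k|\le(ck)^{ck}L^{d-2}$.
\end{lemma}

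\begin{proof}
There are at most $k^k$ terms in \eqref{eq:kappa}, and in each of them the product of norms is at most $c^k\sum_le^{-\alpha z^1_l}$. Apply Lemma~\ref{lem:decay}. Since $D\ge j^{-1}\sum_i\|z^i-z^1\|_1$, the integral of $e^{-D/(4j)}$ over $z^2,\dots,z^j$ is at most $(8j^2)^{dj}$. As $\log w_1=L-\sum_lz^1_l$, the remaining integral is at most $cj^dL^{d-2}$ by \eqref{eq:int} with $r=1$.
\end{proof}

\section{Estimating the cumulants}\label{sec:cum}

\subsection{The leading term}
A \emph{box} is a set $A=[0,y]$ with $y\in(0,\infty)^m$. We call $t_A:=y_1$ its first side, and we integrate over boxes with respect to $\mathrm dA:=\mathrm dy/|y|$. Suppose that a function $g$ of $j$ boxes is unchanged when any one side of all the boxes is multiplied by a common factor. Then $\langle g\rangle$ denotes its integral over $j-1$ of the boxes, the remaining one being fixed. This depends neither on which box is fixed nor on its value. For $j=1$ we set $\langle g\rangle:=g$.

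Take $s=1$ and $[0,x^i]=A_i\times[0,h_i]$ in the definition of $u_j$, and put
\[
g_j(A_1,\dots,A_j):=|A_1|\cdots|A_j|\int_{\R_+^j}u_j\diff h .
\]
This function has the above invariance, and $\langle|g_j|\rangle<\infty$ by Lemma~\ref{lem:decay}. Let $t_{\max}$ and $t_{\min}$ be the largest and the smallest of the first sides. With $j$ and $k_i$ as in \eqref{eq:kappa}, define
\begin{equation}\label{eq:K}
K_k(d,\alpha):=\sum_{\pi\in\Pi_k}\Big\langle g_j\prod_{i=1}^j(t_{A_i}/t_{\max})^{\alpha k_i}\Big\rangle,\qquad\alpha\ge0 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:cum}]
Fix a term of \eqref{eq:kappa}. Put $\beta:=\min\{\alpha,1/(8j)\}$ and $z_*:=\min_{l\ge2}z^1_l$. By Lemma~\ref{lem:decay} and \eqref{eq:int} with $r=2$,
\begin{equation}\label{eq:err}
\int_{\R_+^d\times(\R^d)^{j-1}}e^{-\beta(z^1_1+z_*)/2+\beta D}\,|\Gamma_j|\diff z=\cO(L^{d-3}).
\end{equation}
By symmetry, our term is $d$ times the integral over the region $z^1_1\le z_*$. We modify this integral twice, each time with an error bounded by a multiple of \eqref{eq:err}.

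First, replace every $\|x^i\|$ by $x^i_1$. This is allowed since
\[
0\le\|x^i\|^\alpha-(x^i_1)^\alpha\le c\max_{l\ge2}(x^i_l)^\beta\le ce^{-\beta(z_*-D)} .
\]
Second, enlarge the region to $\{z^1\in\R_+^d,\ z^i_1\ge0\text{ for all }i\}$. On the added part, the weight $\prod_i(x^i_1)^{\alpha k_i}$ is at most $e^{-\beta z^1_1}$, and either $z_*<z^1_1$ or $z_*<D$.

Now use $z^1$ and the differences $z^i-z^1$ as variables. The integrand depends on $z^1_2,\dots,z^1_d$ only through $y:=\log w_1$, so these may be replaced by $y\in\R$ with the density
\[
\frac{(L-z^1_1-y)_+^{d-2}}{(d-2)!}=\frac{L^{d-2}}{(d-2)!}+\cO\big(L^{d-3}(1+z^1_1+|y|)^{d-2}\big).
\]
By Lemma~\ref{lem:decay}, the second summand contributes $\cO(L^{d-3})$. For the first, integrating the weight over $z^1_1$ gives $(k\alpha)^{-1}\prod_i(x^i_1/\max_{i'}x^{i'}_1)^{\alpha k_i}$. Integrating $\Gamma_j$ over $y$ and the differences of the last coordinates gives $g_j$. The remaining integration is $\langle\cdot\rangle$.
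\end{proof}

For boxes $A,B,C$, write
\[
I_{AB}:=|A\cap B|,\quad U_{AB}:=|A\cup B|,\quad\rho_{AB}:=I_{AB}/U_{AB},\quad I:=|A\cap B\cap C|,\quad U:=|A\cup B\cup C|,
\]
and
\[
\Psi:=\frac{\rho_{AB}|C\cap(A\cup B)|+\rho_{AC}|B\cap(A\cup C)|+\rho_{BC}|A\cap(B\cup C)|-I}{U}.
\]
Two boxes are \emph{comparable} if one contains the other.

\begin{lemma}\label{lem:g}
Outside null sets, $g_1=1$ and $g_2(A,B)=\rho_{AB}\ind\{A,B\text{ incomparable}\}$, while
\[
g_3(A,B,C)=\begin{cases}
0&\text{if some box is comparable with both others},\\
-\rho_{AC}\,|C\setminus B|/U&\text{if $A\subset B$ is the only inclusion},\\
\Psi&\text{if there is no inclusion}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $G_j:=\prod_i|A_i|\int p_{[j]}\diff h$. On $\{h_1>\dots>h_j\}$, the points $x^i$ are pairwise incomparable exactly when no box contains a later one. Their union has volume $\sum_i(h_i-h_{i+1})|A_1\cup\dots\cup A_i|$, where $h_{j+1}=0$. Hence $G_j$ is the sum of $\prod_i|A_i|/|A_1\cup\dots\cup A_i|$ over all orderings in which no box contains a later one. As $|A|+|B|=(1+\rho_{AB})U_{AB}$, this gives the stated values of $g_1=G_1$ and $g_2=G_2-1$.

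Next, $g_3=G_3-1-\sum g_2$, with a sum over the three pairs. In the first case there is a smallest or a largest box, and $G_3$ equals $G_2$ of the other two. In the second case,
\[
G_3=\frac{|C|}U+(1+\rho_{AC})\frac{|B|}U=1+\rho_{BC}+\rho_{AC}\frac{|B|}U .
\]
In the third case, $G_3=\sum(1+\rho_{AB})|C|/U$. Here we use $|A|+|B|+|C|-U=\sum I_{AB}-I$ and $U-|C|=U_{AB}-|C\cap(A\cup B)|$.
\end{proof}

In particular, $K_1=1$ and $K_2\ge1$. For three boxes, write their first sides in increasing order as $brt_{\max}<bt_{\max}<t_{\max}$, and put $\omega:=b^{2\alpha}r^\alpha$. For two boxes, put $r:=t_{\min}/t_{\max}$. Then
\begin{equation}\label{eq:K3}
K_3(d,\alpha)=1+\tfrac32\big\langle(r^\alpha+r^{2\alpha})g_2\big\rangle+\langle\omega g_3\rangle .
\end{equation}
For three boxes, the integration over the first sides is with respect to $6\diff b\diff r/(br)$ on $(0,1)^2$.

\subsection{The third cumulant in dimension three}
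Here the boxes are rectangles. For $x>0$ let
\[
\ell(x):=\int_0^1\frac{\mathrm dq}{x+(1-x)q}=\frac{\log(1/x)}{1-x},\qquad M(x):=\int_x^1\ell,\qquad\bar M(x):=-M(1/x).
\]
Then $\bar M(x)=M(x)+\frac12\log^2x$ and $M(0)=\zeta(2)$. The function $\ell$ is decreasing. The function
\[
\vartheta(x):=(x\ell(x))'=\int_0^1\frac{q\diff q}{(x+(1-x)q)^2}
\]
is positive and decreasing. We set $a:=br$ and $E:=M(b)+M(r)-M(a)$.

\begin{lemma}\label{lem:T}
We have
\[
K_3(3,\alpha)=1+3\int_0^1(r^\alpha+r^{2\alpha})\ell(r)\diff r+6\int_0^1\!\!\int_0^1\omega\,(S_1+S_2+S_3)\diff b\diff r,
\]
where
\begin{gather*}
S_1:=\frac{M(a)-M(r)}{r-a}-\frac{M(a)-M(b)}{b-a},\qquad S_2:=\frac{(r-b)E}{(1-a)(1-b)(1-r)},\\
S_3:=\ell(b)\ell(r)-\frac1{1-a}\Big[M(b)+M(r)+\log b\log r+\log^2b-\frac{r\log^2r}{1-r}\Big].
\end{gather*}
\end{lemma}

\begin{proof}
Two incomparable rectangles with side ratios $r,q\in(0,1)$ have $\rho=rq/(r+q-rq)$. This gives the single integral.

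Let $A,B,C$ have first sides $a<b<1$ and second sides $y_A,y_B,y_C$. Write the second sides in increasing order as $pq<q<1$; they are integrated with respect to $\mathrm dp\diff q/(pq)$. By Lemma~\ref{lem:g}, only the orders $y_C<y_A<y_B$, $y_B<y_C<y_A$ and $y_C<y_B<y_A$ contribute. The integrals of $g_3/a$ for these orders are $T_1$, $T_2$ and $T_3+T_4+T_5$, respectively, where
\begin{gather*}
T_1=-\iint\frac{(1-b)p}{(a+(1-a)p)(b+(1-b)pq)},\quad
T_2=-\iint\frac{a(1-q)}{(a+(b-a)pq)(a+(1-a)q)},\\
T_3=-\iint\frac{a(1-q)}{U(a+(b-a)q)},\quad
T_4=\iint\frac{q(a+(b-a)p)}{U(a+(1-a)pq)},\quad
T_5=\iint\frac b{U(b+(1-b)p)} .
\end{gather*}
Here $U=a+(b-a)q+(1-b)pq$, and the integrals are over $(p,q)\in(0,1)^2$. We have to show that $\sum_iT_i=S_1+S_2+S_3$.

For $0<u\le1$ and $0\le v<1$,
\[
\Theta(u,v):=\int_0^1\frac{\log(1+(1/u-1)q)}{v+(1-v)q}\diff q=\frac{\bar M(u)+M(v/u)-M(v)}{1-v}.
\]
Indeed, both sides vanish at $u=1$, and their derivatives in $y=1/u$ are the equal expressions $(\ell(y)-v\ell(v))/(1-vy)$ and $(\ell(y)-v\ell(vy))/(1-v)$. Integrating over $q$ in $T_1$, and over $p$ in $T_2$ and $T_3$, we get
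\begin{align*}
T_1&=-\Theta(b,a)=-\frac{E+\frac12\log^2b}{1-a},\\
T_2&=-\frac{\Theta(r,0)-\Theta(r,a)}{b-a}=-\frac{M(a)-M(b)}{b-a}+\frac{r(E+\frac12\log^2r)}{(1-r)(1-a)},\\
T_3&=-\frac{\Theta(a,0)-\Theta(r,0)-\Theta(a,r)+\Theta(r,r)}{1-b}=-\frac{\bar M(b)-r(\bar M(a)-\bar M(r))}{(1-b)(1-r)} .
\end{align*}
Next, let $h(\xi):=\log(\xi/a)/(\xi-a)$, so that $\int_a^\xi h=\bar M(a/\xi)$. Put $\xi_1:=a+(1-a)p$ and $\xi_2:=b+(1-b)p$. Integration over $q$ gives
\[
T_4=\int_0^1\Big(\frac1{(1-r)(1-p)}-1\Big)\big(h(\xi_1)-h(\xi_2)\big)\diff p,\qquad T_5=\int_0^1\frac{b\,h(\xi_2)}{\xi_2}\diff p .
\]
In $T_5$ substitute $x=a/\xi_2$, and in $T_4$ use
\[
\int_0^1\frac{h(\xi_1)-h(\xi_2)}{1-p}\diff p=\int_a^b\frac{h(\xi)-h(1)}{1-\xi}\diff\xi=\frac1{1-a}\int_a^b(h-\ell).
\]
The result is
\[
T_4=\frac{E+\frac12\log^2r}{(1-r)(1-a)}-\frac{\bar M(a)}{1-a}+\frac{\bar M(a)-\bar M(r)}{1-b},\qquad T_5=\frac{M(a)-M(r)}{r-a}.
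\]
The sum of $T_3$ and the last term of $T_4$ is $\ell(b)\ell(r)-E/((1-b)(1-r))$. The first term of $T_2$ and $T_5$ make up $S_1$. Since $E+M(a)=M(b)+M(r)$ and
\[
\frac{1+r}{(1-r)(1-a)}-\frac1{(1-b)(1-r)}=\frac{r-b}{(1-a)(1-b)(1-r)},
\]
everything else adds up to $S_2+S_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cum}(a)]
Put $\mu_j:=j+2\alpha$ and $\nu_j:=j+\alpha$. Both $S_1$ and $S_2$ change sign when $b$ and $r$ are exchanged. So for $i=1,2$,
\[
\iint\omega S_i=\iint_{b>r}(b^{2\alpha}r^\alpha-b^\alpha r^{2\alpha})S_i .
\]
The function $S_1$ is the mean of $\ell$ over $[a,r]$ minus its mean over $[a,b]$. It is therefore non-negative for $b>r$, and $\iint\omega S_1\ge0$.

The quotient $E/((1-b)(1-r))$ is the mean of $\vartheta(uv)$ over $(u,v)\in[b,1]\times[r,1]$. It thus lies between $0$ and the mean over the unit square, which is $\zeta(2)$. As $|r-b|\le1-a$, we get $|S_2|\le\zeta(2)$ and
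\[
\iint\omega S_2\ge-\frac{\zeta(2)\,\alpha}{(3\alpha+2)\mu_1\nu_1}.
\]

For $S_3$, let $\tau(x):=\int_0^1u^x\ell(u)\diff u=\sum_{i\ge1}(x+i)^{-2}$, so that $\int_0^1u^{x-1}M(u)\diff u=\tau(x)/x$. Expanding $1/(1-a)$ in a geometric series gives
\[
\iint\omega S_3=\tau(2\alpha)\tau(\alpha)-\sum_{j\ge1}\Big[\frac{\tau(\mu_j)+\tau(\nu_j)}{\mu_j\nu_j}+\frac1{\mu_j^2\nu_j^2}+\frac2{\mu_j^3\nu_j}-\frac2{\mu_j}\sum_{i>j}\frac1{\nu_i^3}\Big].
\]
Insert $\tau(2\alpha)\tau(\alpha)=\sum_j[\mu_j^{-2}\nu_j^{-2}+\mu_j^{-2}\tau(\nu_j)+\nu_j^{-2}\tau(\mu_j)]$. The terms containing $\tau$ combine to
\[
\sum_j\frac{\alpha\,(\mu_j\tau(\mu_j)-\nu_j\tau(\nu_j))}{\mu_j^2\nu_j^2}.
\]
This is non-negative, because $x\tau(x)=\int_0^1u^{1/x}\ell(u^{1/x})\diff u$ increases with $x$.

Finally, the single integral in Lemma~\ref{lem:T} equals $\sum_j(\mu_j^{-2}+\nu_j^{-2})\ge2\sum_j(\mu_j\nu_j)^{-1}$. Altogether,
\[
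\mu_1\nu_1\big(K_3(3,\alpha)-1\big)\ge6\sum_{j\ge1}\frac{\mu_1\nu_1}{\mu_j\nu_j}\Big(1-\frac2{\mu_j^2}\Big)+12\sum_{i>j\ge1}\frac{\mu_1\nu_1}{\mu_j\nu_i^3}-\frac{6\zeta(2)\alpha}{3\alpha+2}.
\]
Let $\theta:=1-\mu_1^{-2}\ge2\alpha/(1+2\alpha)$, and note that $\mu_1/\mu_j$ and $\nu_1/\nu_j$ are at least $1/j$. Separating $j=1$, we see that the first term on the right is at least $6\zeta(2)-12\zeta(4)+12\theta$. By Euler's identity $\sum_{i>j}i^{-3}j^{-1}=\zeta(4)/4$, the second is at least $3\zeta(4)\nu_1^{-2}\ge3\zeta(4)(1-\theta)$. The third is at least $-3\zeta(2)\theta$. Since $3\zeta(2)+3\zeta(4)<12$, we conclude that
\[
\mu_1\nu_1\big(K_3(3,\alpha)-1\big)\ge6\zeta(2)-9\zeta(4)=\pi^2\big(1-\pi^2/10\big)>0 .\qedhere
\]
\end{proof}

\subsection{The third cumulant in higher dimensions}
For boxes in $\R^m$, define
\[
v_m:=\langle\rho_{AB}\rangle,\qquad\tilde v_m:=\langle\rho_{AB}^2\rangle,\qquad P_m:=\Big\langle\rho_{AB}\frac{|C\cap(A\cup B)|}U\Big\rangle,\qquad Q_m:=\Big\langle\frac IU\Big\rangle .
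\]
Thus $\langle\Psi\rangle=3P_m-Q_m$. The next two lemmas show that these quantities are finite. We use repeatedly that $\int_{A\subset B}|A|\diff A=|B|$. Below, $\gamma$ is Euler's constant, and $e^{-\gamma}>0.56$.

\begin{lemma}\label{lem:Q}
For $m\ge1$,
\[
v_m\le\binom{2m}m,\qquad e^{-\gamma}\frac{(3m)!}{m!^3}\le Q_m\le\frac{(3m)!}{m!^3}.
\]
Moreover, $Q_3>1135$.
\end{lemma}

\begin{proof}
Write $I=\int_{Y\subset A\cap B\cap C}|Y|\diff Y$, and fix $Y=[0,1]^m$ in place of one of $A,B,C$. For any $f\ge0$ this gives
\[
\Big\langle I\int_0^\infty f(t|A|)f(t|B|)f(t|C|)\diff t\Big\rangle=\int_0^\infty\Big(\int_0^\infty f(te^u)\frac{u^{m-1}}{(m-1)!}\diff u\Big)^3\diff t .
\]
For $f=\ind_{[0,1]}$, the left side is $\langle I/\max\{|A|,|B|,|C|\}\rangle\ge Q_m$, and the right side is $(3m)!/m!^3$. The same argument with two boxes bounds $v_m$.

For $f(x)=e^{-x}$, the left side is $\langle I/(|A|+|B|+|C|)\rangle\le Q_m$. Let $X$ be a standard exponential variable and $Z:=\log X+\gamma$. Then $\E Z=0$, $\E Z^2=\zeta(2)$ and $\E Z^3=-2\zeta(3)$. Substituting $t=e^{-\gamma-y}$, we obtain
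\[
Q_m\ge\frac{e^{-\gamma}}{m!^3}\int_0^\infty e^{-y}\big[\E(y+Z)_+^m\big]^3\diff y .
\]
Jensen's inequality gives the general lower bound. For $m=3$ we use instead
\[
\E(y+Z)_+^3\ge y^3+3\zeta(2)y-2\zeta(3)\ge y^3+4.9y-2.5 .
\]
The integral of $e^{-y}(y^3+4.9y-2.5)^3$ over $\R_+$ is $362880+68688+6992.1+421.994>438000$, and $0.56\cdot438000/216>1135$.
\end{proof}

\begin{lemma}\label{lem:P}
For $m\ge1$, we have $P_m\le\frac32v_m^2-\frac12v_m\tilde v_m$.
\end{lemma}

\begin{proof}
Write $|C\cap(A\cup B)|=I_{AC}+I_{BC}-I$. By relabelling, $\langle\rho_{AB}I_{BC}/U\rangle=\langle\rho_{AC}I_{AB}/U\rangle$. Hence
\[
P_m=\Big\langle\rho_{AB}\rho_{AC}\,\frac{U_{AB}+U_{AC}-IU_{AC}/I_{AC}}U\Big\rangle .
\]
Here $U_{AB}+U_{AC}=U+|A|+I_{BC}-I$. We also have $I|C|\ge I_{AC}I_{BC}$ and $I|A|\ge I_{AB}I_{AC}$. These are cases of Harris' inequality, and can be checked one coordinate at a time. They give
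\[
IU_{AC}/I_{AC}=I(|A|+|C|)/I_{AC}-I\ge I_{AB}+I_{BC}-I .
\]
So the numerator above is at most $U+|A\setminus B|$, and
\[
P_m\le\Big\langle\rho_{AB}\rho_{AC}\Big(1+\frac{|A\setminus B|}{U_{AB}}\Big)\Big\rangle=v_m\Big(v_m+\Big\langle\rho_{AB}\frac{|A\setminus B|}{U_{AB}}\Big\rangle\Big).
\]
By the symmetry between $A$ and $B$, the last bracket $\langle\cdot\rangle$ equals $\frac12\langle\rho_{AB}(1-\rho_{AB})\rangle$.
\end{proof}

\begin{lemma}\label{lem:zero}
For $d\ge3$, we have $K_3(d,0)=3P_m-Q_m-3v_m+1$.
\end{lemma}

\begin{proof}
Comparable pairs contribute $2$ to $v_m$, so $\langle g_2\rangle=v_m-2$. By Lemma~\ref{lem:g}, $\Psi-g_3$ vanishes except in two mutually exclusive situations, each of which occurs with three labellings.

In the first, one box contains the other two, say $A\cup B\subset C$. Then
\begin{equation}\label{eq:d1}
\Psi-g_3=2|A||B|/|C|^2 ,
\end{equation}
whose integral is $2$. In the second, two boxes, say $B$ and $C$, are incomparable, and $A$ lies in at least one of them. Then $U=U_{BC}$ and
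\begin{equation}\label{eq:d2}
\Psi-g_3=\rho_{BC}\Big(\frac{|A|}{|B|}+\frac{|A|}U\Big)\ind_{A\subset B}+\rho_{BC}\Big(\frac{|A|}{|C|}+\frac{|A|}U\Big)\ind_{A\subset C}-(1+\rho_{BC})\frac{|A|}U\ind_{A\subset B\cap C}.
\end{equation}
To check this, use $|B\cap(A\cup C)|=U_{AC}-|C\setminus B|$ when $A\subset B$. The integral of \eqref{eq:d2} over $A$ is
\[
\rho_{BC}(3+\rho_{BC})-(1+\rho_{BC})\rho_{BC}=2\rho_{BC}.
\]
Thus $\langle\Psi-g_3\rangle=6+6(v_m-2)$, and the claim follows from \eqref{eq:K3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cum}(b)]
By \eqref{eq:K3} and the integrability of $g_2$ and $g_3$, the function $K_3(d,\cdot)$ is analytic on $(0,\infty)$ and continuous at $0$, and it tends to $1$ at infinity. It therefore suffices to prove that $K_3(d,0)<0$. By Lemmas~\ref{lem:P} and~\ref{lem:zero},
\begin{equation}\label{eq:neg}
K_3(d,0)\le v_m\big(\tfrac92v_m-\tfrac32\tilde v_m-3\big)+1-Q_m<\tfrac92v_m^2-Q_m .
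\end{equation}
Sorting pairs of boxes by the number $k$ of sides in which $A$ is longer than $B$, we get for $n=1,2$
\[
\langle\rho_{AB}^n\rangle=\frac2{n^m}+\sum_{k=1}^{m-1}\binom mk\int_{\R_+^2}\frac{x^{k-1}y^{m-k-1}}{(k-1)!\,(m-k-1)!}\,\frac{\mathrm dx\diff y}{(e^x+e^y-1)^n}.
\]
Also,
\[
\int_0^\infty\frac{\mathrm dy}{e^x+e^y-1}=\frac x{e^x-1},\qquad\int_0^\infty\frac{\mathrm dy}{(e^x+e^y-1)^2}=\frac x{(e^x-1)^2}-\frac{e^{-x}}{e^x-1}.
\]

For $m=3$ this yields
\[
v_3=2+12\zeta(3)<16.43,\qquad\tilde v_3=\tfrac14+6\big(1+\zeta(2)-2\zeta(3)\big)>1.69 .
\]
Hence $K_3(4,0)<16.43\cdot68.4+1-1135<0$.

For $m=4$, use $e^x+e^y-1\ge e^{\max\{x,y\}}$ in the term $k=2$. This gives $v_4\le2+24\zeta(4)+36<64$. Thus $\frac92v_4^2<18432<0.56\cdot34650<Q_4$.

For $m\ge5$, Lemma~\ref{lem:Q} gives $Q_m/v_m^2\ge0.56\,(3m)!\,m!/(2m)!^2$. The ratio of consecutive terms of this sequence is $3(3m+1)(3m+2)/(4(2m+1)^2)>1$, and its value at $m=5$ is $0.56\cdot756756/63504>\frac92$.
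\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cum}(c)]
In this proof $m\to\infty$, and all estimates are uniform in $\alpha>0$. Write
\[
K_3(d,\alpha)=1-F(\alpha)+R(\alpha),\qquad F(\alpha):=\langle\omega I/U\rangle .
\]
Let $\hat\rho_{AB}:=I_{AB}/\sqrt{|A||B|}\ge\rho_{AB}$. We claim that $|g_3+I/U|$ is at most an absolute constant times
\[
\hat\rho_{AB}\hat\rho_{AC}+\hat\rho_{AB}\hat\rho_{BC}+\hat\rho_{AC}\hat\rho_{BC}.
\]
For $\Psi+I/U$, such a bound follows from $|C\cap(A\cup B)|/U\le\rho_{AC}+\rho_{BC}$. For $\Psi-g_3$, it follows from \eqref{eq:d1} and \eqref{eq:d2}, since $|A|/U\le\hat\rho_{AB}\hat\rho_{AC}$ when $A\subset B\cap C$.

Now $\hat\rho_{AB}$ is a product over the coordinates, and each factor has integral $4$. The first sides contribute at most $\sqrt{br}$ to $\hat\rho_{AB}\hat\rho_{AC}$. So \eqref{eq:K3} gives
\begin{equation}\label{eq:R}
|R(\alpha)|+(1+\alpha)|R'(\alpha)|=\cO\Big(\frac{4^m}{1+\alpha}+\frac{16^m}{(1+\alpha)^2}\Big).
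\end{equation}

Let $I'$ and $U'$ be the analogues of $I$ and $U$ with the first coordinate deleted. Then $br\,I'/U'\le I/U\le I'/U'$. Consequently,
\begin{equation}\label{eq:F}
\frac{6Q_{m-1}}{(1+\alpha)(1+2\alpha)}\le F(\alpha)\le\frac{3Q_{m-1}}{\alpha^2},\qquad-(1+\alpha)F'(\alpha)\ge\frac{6Q_{m-1}}{(1+\alpha)(1+2\alpha)} .
\end{equation}
By Lemma~\ref{lem:Q}, $Q_{m-1}\asymp27^m/m$. Hence the left side of \eqref{eq:R} is $o(\sqrt{F(\alpha)}+F(\alpha))$. At any zero of $K_3(d,\cdot)$ we therefore have $F(\alpha)=1+o(1)$, and then $\alpha\sim\sqrt{3Q_{m-1}}$ by \eqref{eq:F}. At such a zero, \eqref{eq:R} and \eqref{eq:F} also give $(1+\alpha)\,\partial_\alpha K_3\ge1-o(1)$. So for large $m$ the derivative is positive at every zero, and there is at most one zero. By (b), there is exactly one.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rate}--\ref{thm:bin}}\label{sec:proofs}

By Theorem~\ref{thm:cum}, $\sigma^2\asymp L^{d-2}$. Lemma~\ref{lem:bound} therefore gives, for large $s$,
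\begin{equation}\label{eq:lam}
|\lambda_k|\le(ck)^{ck}\sigma^{2-k},\qquad k\ge3 .
\end{equation}
In particular, each moment of $W$ is bounded. We write $\hat f(\xi):=\int e^{\mathrm i\xi y}f(y)\diff y$, and treat low and high frequencies separately.

\begin{lemma}\label{lem:low}
Let $\nu$ be the largest even integer not exceeding $\sigma^\delta$, where $\delta=\delta(d,\alpha)\in(0,1)$ is small enough. For every $R\in\N$,
\[
\int_{|\xi|\le\sqrt\nu/e}\big|\E e^{\mathrm i\xi W}-\hat\phi_R(\xi)\big|\diff\xi=\cO(\sigma^{-(R+1)/2}).
\]
\end{lemma}

\begin{proof}
Let $3\le k\le\nu$, and let $z$ be complex with $|z|\le\sqrt\nu$. Since $k\le3(k-2)$, the bound \eqref{eq:lam} gives
\[
|\lambda_kz^k|\le\big((c\nu)^{3c}\nu^{3/2}/\sigma\big)^{k-2}\le\sigma^{-(k-2)/2}
\]
if $\delta$ is small and $s$ is large. Hence
\[
G_z(u):=\exp\Big(\sum_{k=3}^\nu\frac{\lambda_kz^ku^{k-2}}{k!}\Big)
\]
is bounded by $e$ on $|u|\le\sqrt\sigma$.

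Write $e^{z^2/2}G_z(1)=\sum_ka_kz^k$. Then $a_k=\E W^k/k!$ for $k\le\nu$, and Cauchy's inequality gives $|a_k|\le e^{1+\nu/2}\nu^{-k/2}$ for all $k$. By Taylor's formula, for real $|\xi|\le\sqrt\nu/e$,
\[
\big|\E e^{\mathrm i\xi W}-e^{-\xi^2/2}G_{\mathrm i\xi}(1)\big|\le a_\nu|\xi|^\nu+\sum_{k\ge\nu}|a_k||\xi|^k=\cO(e^{-\nu/2}).
\]
Once $\nu\ge R+2$, the Taylor polynomial of degree $R$ of $G_{\mathrm i\xi}(u)$, evaluated at $u=1$, is $e^{\xi^2/2}\hat\phi_R(\xi)$. By Cauchy's inequality in $u$, it differs from $G_{\mathrm i\xi}(1)$ by $\cO(\sigma^{-(R+1)/2})$, uniformly in $\xi$. Integrating completes the proof.
\end{proof}

\begin{lemma}\label{lem:high}
There are events $\Omega_s$ and numbers $n_s\asymp(L/\log^2L)^{d-2}$ such that $\P(\Omega_s^c)=\cO(L^{-n})$ for every $n$, and
\[
\big|\E[e^{\mathrm iu\sL}\ind_{\Omega_s}]\big|\le\min\big\{e^{-c\min\{u^2,1\}},\,c'/|u|\big\}^{n_s},\qquad u\in\R .
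\]
\end{lemma}

\begin{proof}
Let $\Delta:=\log^2L$. The points $a=(a_2,\dots,a_d)\in(0,1/3)^m$ with $|a|=1/s$ form a $(d-2)$-dimensional simplex in logarithmic coordinates. Choose a set $\mathcal A$ of such points, of cardinality $\asymp(L/\Delta)^{d-2}$, which are $\Delta$-separated in the $\ell^1$-norm of these coordinates. Let $B_a:=[0,1]\times[0,3a]$, and let $V$ be the set of points lying in at least two of the $B_a$. For $a\ne a'$ we have $s|B_a\cap B_{a'}|\le3^me^{-\Delta/2}$. Thus $s|V|=\cO(L^{-n})$ for every $n$.

For $l=2,\dots,d$, define the following disjoint subsets of $B_a$:
\begin{align*}
S_a&:=\{x:\tfrac12<x_1<1,\ a_i<x_i<2a_i\text{ for }i\ge2\},\\
S_{a,l}&:=\{x:0<x_1<\tfrac12,\ 2a_l<x_l<3a_l,\ a_i/2<x_i<a_i\text{ for }i\ne1,l\}.
\end{align*}
For large $s$ they do not meet $V$, since each $a'\ne a$ has a coordinate with $a_i'\le a_ie^{-\Delta/(2m)}$. Call $a$ \emph{good} if $\sP_s$ has exactly one point in each of these $d$ sets and no other point in $B_a\setminus V$. These events are independent and have probability at least $c$. Let $\Omega_s$ be the event that $\sP_s\cap V=\varnothing$ and at least $n_s:=c|\mathcal A|/2$ of the $a$ are good. The estimate of $\P(\Omega_s^c)$ follows from Chernoff's bound.

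Suppose that $\Omega_s$ occurs and $a$ is good. The point $x^a$ of $\sP_s$ in $S_a$ is then minimal. Any point of $\sP_s$ dominating $x^a$ lies outside $B_a$, so its $l$-th coordinate exceeds $3a_l$ for some $l\ge2$. It therefore also dominates the point in $S_{a,l}$. Hence the positions of the $x^a$ within the $S_a$ do not affect which other points are minimal.

Condition on all of $\sP_s$ except the first coordinates of the $x^a$ with $a$ good. This determines whether $\Omega_s$ occurs. On $\Omega_s$, the variable $\sL$ is conditionally a constant plus at least $n_s$ independent variables of the form $(t^2+\beta)^{\alpha/2}$, with $t$ uniform on $(\frac12,1)$ and $\beta\in[0,m]$ fixed. Uniformly in $\beta$, these variables are bounded and have densities of bounded variation. Their characteristic functions are therefore at most $c'/|u|$ in modulus, and by compactness also at most $e^{-c\min\{u^2,1\}}$.
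\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $R:=2r+5$ and $\psi(\xi):=\E[e^{\mathrm i\xi W}\ind_{\Omega_s}]$. Apply Lemma~\ref{lem:high} with $u=\xi/\sigma$. For $|\xi|\ge\sqrt\nu/e$, it gives $|\psi(\xi)|\le\exp(-c\sigma^\delta/(\log L)^{2d})$. For $|\xi|\ge2c'\sigma$, it gives $|\psi(\xi)|\le(c'\sigma/|\xi|)^{n_s}$. So the integral of $|\psi|$ over $|\xi|\ge\sqrt\nu/e$ decays faster than any power of $\sigma$, and the same is clearly true of $|\hat\phi_R|$. Also, $|\psi(\xi)-\E e^{\mathrm i\xi W}|\le\P(\Omega_s^c)$.

By Lemma~\ref{lem:low} and Fourier inversion, the measure $\P(\{W\in\cdot\}\cap\Omega_s)$ has a density $f$ with $\sup|f-\phi_R|=\cO(\sigma^{-r-3})$. Thus
\[
\int_{-\sigma}^\sigma(1+|y|)\,|f(y)-\phi_R(y)|\diff y=\cO(\sigma^{-r-1}).
\]
As all moments of $W$ are bounded, the contributions of $\{|y|>\sigma\}$ and of $\Omega_s^c$ to $\|\P_W-\phi_R\|_{\mathrm w}$ decay faster than any power of $\sigma$. Finally, $\|\phi_R-\phi_r\|_{\mathrm w}=\cO(\sigma^{-r-1})$ by \eqref{eq:lam}.
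\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
On signed measures of total mass zero, each of the three distances is a norm bounded by $\|\cdot\|_{\mathrm w}$. By Theorem~\ref{thm:edge} with $r=1$, the distance $d_*(W,N)$ equals $|\lambda_3|/6$ times the corresponding norm of $H_3\phi=-(H_2\phi)'$, up to an error $\cO(L^{-(d-2)})$. The three norms are
\[
\sup|H_2\phi|=\phi(0),\qquad\int|H_2\phi|=4\phi(1),\qquad\frac12\int|H_3\phi|=\phi(0)+4\phi(\sqrt3),
\]
that is, $\eta_*/\sqrt{2\pi}$. By \eqref{eq:cum},
\[
\lambda_3=\frac{K_3}3\sqrt{\frac{8\alpha\,(d-2)!}{d\,K_2^3}}\,L^{-(d-2)/2}+\cO(L^{-d/2}).
\]
This proves the formula. The remaining assertions follow from Theorem~\ref{thm:cum}(a),(b), since $d/2\le d-2$ for $d\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
Let $X_1,X_2,\dots$ be independent uniform points, and let $N_s$ be an independent Poisson variable with mean $s$. Realize $\sP_s$ as $\{X_1,\dots,X_{N_s}\}$, and let $\mathscr L'$ be the statistic for $\{X_1,\dots,X_s\}$. The probability that $X_i$ dominates no earlier point is
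\[
\int_{[0,1]^d}(1-|x|)^{i-1}\diff x=\cO(i^{-1}\log^{d-1}i).
\]
The two sets of minimal points coincide unless $|N_s-s|>s^{2/3}$, or some $X_i$ with $|i-s|\le s^{2/3}$ dominates no earlier point. Hence $\P(\mathscr L'\ne\sL)=\cO(s^{-1/3}L^{d-1})$.

Each moment of $\sL$ is bounded by a power of $L$, by Lemma~\ref{lem:bound}. The same holds for $\mathscr L'$. Indeed, $\mathscr L'\le cs$, and outside an event of probability at most $se^{-L^2/2}$, all minimal points satisfy $|x|\le L^2/s$. The number of sample points with this property is binomial with mean $\cO(L^{d+1})$.

By the Cauchy--Schwarz inequality, the laws of $\mathscr L'$ and $\sL$, and each of their cumulants, differ by $\cO(s^{-1/7})$, the laws being compared in $\|\cdot\|_{\mathrm w}$. This gives Theorem~\ref{thm:cum} for $\mathscr L'$. It also gives the estimate of Theorem~\ref{thm:edge} for $(\mathscr L'-\kappa_1)/\sigma$.

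The standardization of $\mathscr L'$ is obtained from this variable by an affine map whose coefficients are within $\cO(s^{-1/7})$ of those of the identity. Such a map multiplies $\|\cdot\|_{\mathrm w}$ by a bounded factor and changes $\phi_r$ by $\cO(s^{-1/7})$ in this norm. Replacing the $\lambda_k$ by their binomial counterparts changes $\phi_r$ by the same order. So Theorem~\ref{thm:edge} holds for $\mathscr L'$, and Theorem~\ref{thm:rate} follows as before.
\end{proof}

\end{document}
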